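# Which-path Ambiguity Determines Monitoring-induced Entanglement in Every Interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independently decaying emitters become entangled when their photons are counted behind an interferometer. The conditional states are non-Gaussian, with permanents as amplitudes, and the scaling of their entanglement has so far been inferred from simulations. We prove that, for every interferometer and every bipartition of $N$ excited emitters, this scaling is set by a single-photon quantity, the total which-path ambiguity $W$ of the detectors. The peak in time of the trajectory-averaged von Neumann entropy lies between constant multiples of $W$ and $W\log(N/W)$, and both orders are attained. For random brickwork networks of depth $D$ we obtain the tight law $\Theta(\min\{\sqrt D,N\})$. The volume law previously reported at linear depth is therefore a finite-size effect, and a true volume law sets in at quadratic depth. For Haar-random networks we prove a volume law with explicit coefficients throughout the decay.

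---

A Lindblad equation fixes the average state of an open system, but not the pure-state trajectories into which that state is unraveled [1,2]. For independently decaying two-level emitters,

$$\partial_t\rho=\gamma\sum_j\Big(\sigma_j^-\rho\,\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_j^-,\rho\}\Big),\tag{1}$$

every unitary mixture of the $\sigma_j^-$ is a valid set of jump operators. An experimenter selects one by placing a linear optical network (LON) in front of the detectors. The entanglement of the trajectories depends on this choice, and so does the cost of simulating them [3].

For two emitters the mechanism is familiar: a click entangles them if it does not reveal which one decayed [4–6]. Van Regemortel *et al.* [7] introduced the many-emitter problem and showed that its complete click record is a boson sample. From matrix-product-state simulations they reported an area law for networks of constant depth, and a volume law both for Haar-random networks and for depth proportional to $N$. They proved an upper bound on the entropy after one click and observed numerically that it extends to many clicks.

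More is known rigorously about light that has not been measured. Photons spread diffusively in random local networks [8,9]. For squeezed inputs the Page curve is known [10], Shou *et al.* proved $\Theta(\sqrt D)$ growth of the average Rényi-2 entropy [11], and Shou and Vikram treated general bounded-degree graphs [12]. These entropy results rely on the covariance matrix of a Gaussian state and do not apply to the conditional states of the emitters. For Fock inputs, Haar second moments with collisions were obtained in Refs. [13,14].

In this Letter we bound the trajectory entanglement from above and below for an arbitrary fixed network, with no assumption of randomness or locality. This gives a necessary and sufficient condition for a volume law. We then settle the scaling statements of Ref. [7]: we prove the Haar volume law and the many-click bound, find the depth dependence of the area law, and disprove the volume law at linear depth. Complete proofs are in the Supplementary material.

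*The model.*—As in the entanglement study of Ref. [7], all $N$ emitters start excited, in the state $|\Uparrow\rangle$. The LON is an $N\times N$ unitary $U$, and a click at detector $i$ applies

$$c_i=\sum_jU_{ij}\sigma_j^-.\tag{2}$$

The $c_i$ commute, and the evolution between clicks changes only the norm. After $n_i$ clicks at each detector $i$, the state is thus proportional to $\prod_ic_i^{n_i}|\Uparrow\rangle$.

*Trajectory entanglement entropy.*—Let $A$ be any set of $l$ emitters and $B$ its complement. We write $\overline S(k)$ for the von Neumann entropy of $A$ after $k$ clicks, averaged over trajectories at fixed $U$. The same average at time $t$ is

$$\overline S_t=\sum_k\binom Nkq^k(1-q)^{N-k}\,\overline S(k),\qquad q=1-e^{-\gamma t}.\tag{3}$$

Logarithms are natural. The binary and thermal entropies are

$$h(u)=-u\log u-(1-u)\log(1-u),\qquad g(u)=(1+u)\log(1+u)-u\log u.$$

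*Connection to which-path information.*—Define

$$w_i=\sum_{j\in A}|U_{ij}|^2,\qquad\eta_i=\min\{w_i,1-w_i\},\qquad W=\sum_i\eta_i.\tag{4}$$

Suppose that one uniformly chosen emitter decays and an observer guesses its side from the detector that clicks. The smallest possible error probability is $W/N$. We call $W$ the *which-path ambiguity*.

Two emitters behind a beam splitter of reflectivity $\eta\le1/2$ are entangled only when exactly one has decayed, so $\overline S_t=2q(1-q)h(\eta)$. Disjoint pairs across the cut contribute additively. This gives two solvable networks:

$$\overline S_t=\begin{cases}2q(1-q)\,W\log2,&W\text{ balanced splitters},\\ q(1-q)\,N\,h(W/N),&N/2\text{ splitters of reflectivity }W/N.\end{cases}\tag{5}$$

*Bounds for an arbitrary network.*—Our main result is that these two examples are extremal up to constants, whatever the many-photon interference.

**Theorem 1.** *For each $0<q<1/4$ there is a constant $c_q>0$ such that, for all $N$, $U$ and $A$,*

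$$c_q\,W\;\le\;\overline S_t\;\le\;6N\,g(W/N)=O\big(W\log(N/W)\big).\tag{6}$$

*The upper bound holds at all times. Moreover, for every $k$,*

$$\overline S(k)\le8\sum_ig(\sqrt{\eta_i}),\qquad\overline S(k)\le k\,h(l/N).\tag{7}$$

Equation (6) determines $\max_t\overline S_t$ up to a factor of order $\log(N/W)$. By Eq. (5), no bounds in terms of $N$ and $W$ alone can remove this factor. The second inequality in Eq. (7) is the one observed for Haar networks in Ref. [7].

Equation (3) gives $\max_k\overline S(k)\ge\overline S_t$, and concavity gives $\overline S(k)\le8Ng(\sqrt{W/N})$. For any sequence of networks and cuts, therefore,

$$\max_k\overline S(k)=\Theta(N)\quad\Longleftrightarrow\quad W=\Theta(N).\tag{8}$$

The difficulty in the lower bound is that clicks also destroy entanglement, so their contributions cannot be added one at a time. We instead compare records that differ by a few clicks. If the two parts of $c_i$ acting on $A$ and $B$ are uncorrelated for one record, an extra click at $i$ must correlate them. Both records have comparable probability, so correlations are present on average. A chain rule for mutual information then adds them over all detectors.

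*Scaling with network depth.*—The brickwork ensemble of Ref. [7] consists of $D$ staggered layers of independent Haar-random $2\times2$ unitaries on an open chain. Let $A$ be the first $l$ sites.

**Theorem 2.** *For all $D\ge2$ and $1\le l<N$, with absolute implied constants,*

$$\max_k\mathbb E_U\overline S(k)=\Theta\big(\min\{\sqrt D,\;l,\;N-l\}\big).\tag{9}$$

At fixed depth this is an area law with a plateau of order $\sqrt D$. At depth $D=pN$, the half-chain entropy is $\Theta(\sqrt N)$ for every fixed $p$. The linear growth reported in Ref. [7], for chains of about twenty emitters, cannot persist at large $N$. A volume law holds if and only if $D=\Omega(N^2)$.

*Haar-random networks.*—The constant $c_q$ in our proof is very small. For Haar-random $U$, a separate argument gives explicit constants and covers the whole decay.

**Theorem 3.** *Let $N\ge4$, $\kappa=k/N\in(0,1)$, $\nu=l/N$ and $\chi=\sqrt{\nu^2+(1-\nu)^2}$. Then*

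$$\mathbb E_U\overline S(k)\ge-N\log\big[1-2(1-\chi)\kappa(1-\kappa)\big]-3\log N-O(1).\tag{10}$$

The leading term is at least $2N\kappa(1-\kappa)\nu(1-\nu)$. For the half chain after $N/2$ clicks, Eqs. (7) and (10) place the entropy per emitter asymptotically between $0.158$ and $0.347$.

*Relation to sampling complexity.*—The entropy across a bond of a matrix-product state is at most the logarithm of the bond dimension. An exact representation of the trajectories therefore needs a mean logarithmic bond dimension $\Omega(W)$, and $W$ can be computed beforehand in $O(N^2)$ operations. This obstructs one simulation method and is not a hardness result. For example, $N/2$ balanced splitters across the cut give a volume law, yet their clicks are trivial to sample.

*Conclusions and outlook.*—The peak entanglement of the trajectories is fixed, up to an unavoidable logarithm, by the single-photon probabilities $|U_{ij}|^2$. For a general network our lower bound is restricted to $\gamma t<\log(4/3)$. This suffices for the peak, but we have not shown that entanglement of order $W$ survives at later times for every $U$. Partially excited arrays and inefficient detectors also remain open.

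## Supplementary material

### S1: Photon counts and conditional moments

Each emitter releases one photon, and all photons have the same temporal profile. The normally ordered expectation of a function $F(z,\bar z)$ of the $N$ field amplitudes is

$$\mathcal L[F]=\prod_j(1+\partial_{z_j}\partial_{\bar z_j})F\Big|_{z=0}.$$

For holomorphic polynomials $f,f'$, a check on monomials gives

$$\mathcal L\big[\bar ff'e^{-\sum_j\tau_j|z_j|^2}\big]=\langle\Uparrow|f(\sigma^-)^\dagger\prod_j(1-\tau_j)^{\sigma_j^+\sigma_j^-}f'(\sigma^-)|\Uparrow\rangle.\tag{S1}$$

A detector $\alpha$ behind linear optics and local oscillators sees an intensity $I_\alpha(z)$, the squared modulus of an affine function of $z$. Its *exposure* $s_\alpha$ is the emission probability of the time window in which it is active. The photon-counting formula [15] gives the probability of a record of counts $R=(r_\alpha)$ as

$$P(R)=\mathcal L[P_R],\qquad P_R=\prod_\alpha e^{-s_\alpha I_\alpha}\frac{(s_\alpha I_\alpha)^{r_\alpha}}{r_\alpha!}.$$

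The detectors of the main text have intensities $|\sum_jU_{ij}z_j|^2$ and exposure $q$.

For $P(R)>0$, define $\langle F\rangle=\langle F\rangle_R=\mathcal L[FP_R]/P(R)$. Summing over records gives $\mathbb E\langle F\rangle=\mathcal L[F]$. Adding one click at $\alpha$ gives

$$P(R+\alpha)=\frac{s_\alpha\langle I_\alpha\rangle_R}{r_\alpha+1}P(R),\qquad\langle F\rangle_{R+\alpha}=\frac{\langle FI_\alpha\rangle_R}{\langle I_\alpha\rangle_R}.\tag{S2}$$

Below we always have $\sum_\alpha s_\alpha I_\alpha=\sum_j\tau_j|z_j|^2+\text{const}$ with $\tau_j<1/4$. Equation (S1) then provides a unit vector $\psi_R$ such that

$$\langle\bar ff'\rangle=\langle f(\hat z)\psi_R|f'(\hat z)\psi_R\rangle,\qquad\hat z_j=\sigma_j^-/\sqrt{1-\tau_j}.\tag{S3}$$

In particular these moments obey the Cauchy–Schwarz inequality, and

$$\langle|f|^2|z_j+\theta|^2\rangle\le5\langle|f|^2\rangle\qquad(|\theta|=1).\tag{S4}$$

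### S2: Lower bound for an arbitrary network

Put $\delta=(1-4q)/16$, and let $\theta,\theta',\theta''$ range over the fourth roots of unity. In this section, $c>0$ and all implied constants depend only on $q$.

**Step 1: a local probe.** At time $t$, imagine removing the network and measuring the remaining light of $A$ and $B$ separately. On side $A$ use "site" detectors and "mode" detectors, with respective intensities

$$\tfrac18|z_j+\theta|^2\quad(j\in A),\qquad\tfrac18\Big|\sum_{j\in A}U_{ij}z_j+\theta\sqrt{w_i}\Big|^2\quad(1\le i\le N).$$

The linear parts form an isometry, so this is a valid measurement. The intensities sum to $\sum_{j\in A}|z_j|^2+l$. Use the same construction on $B$, with $1-w_i$ in place of $w_i$.

Run both probes to exposure $2\delta$, divided into $m$ equal slices with outcomes $R^A_a$ and $R^B_b$. The state given the original counts $\vec n$ is pure. Holevo's bound [16] and the chain rule therefore give

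$$\overline S_t\ge I(R^A:R^B|\vec n)=\sum_{a,b=1}^mI\big(R^A_a:R^B_b\,\big|\,\vec n,R^A_{<a},R^B_{<b}\big).$$

Controlling conditional correlations by a chain rule is the idea behind pinning lemmas [17,18].

Each summand is an averaged relative entropy between a joint law $p$ and the product $p'$ of its marginals. Use $D(p\|p')\ge\sum(\sqrt p-\sqrt{p'})^2$, and keep only outcomes with one click $\alpha$ on side $A$ and one click $\beta$ on side $B$. To leading order, these have $p=(2\delta/m)^2\langle I_\alpha I_\beta\rangle$ and $p'=(2\delta/m)^2\langle I_\alpha\rangle\langle I_\beta\rangle$. All terms are nonnegative, so Fatou's lemma for $m\to\infty$ yields

$$\overline S_t\ge\int_\delta^{2\delta}\!ds\int_\delta^{2\delta}\!ds'\;\mathbb E\sum_{\alpha,\beta}J_{\alpha\beta},\qquad J_{\alpha\beta}=\Big(\sqrt{\langle I_\alpha I_\beta\rangle}-\sqrt{\langle I_\alpha\rangle\langle I_\beta\rangle}\Big)^2.\tag{S5}$$

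Here the record $R$ consists of $\vec n$ and the probe counts up to exposures $s$ on $A$ and $s'$ on $B$.

If $w_i\ge1/2$, let $J_i$ be the sum of $J_{\alpha\beta}$ over the following pairs: $\alpha$ is a mode detector with label $i$, and $\beta$ is either a mode detector with label $i$ or any site detector. If $w_i<1/2$, exchange the roles of the sides. No pair is used for two values of $i$. It therefore suffices to prove

$$\mathbb EJ_i\ge c\,\eta_i\qquad\text{for all }s,s'\in[\delta,2\delta].\tag{S6}$$

**Step 2: good records.** Fix $i$. By symmetry, assume $w=w_i\ge1/2$ and $\eta=1-w>0$. Write

$$\sum_jU_{ij}z_j=\sqrt w\,x+\sqrt\eta\,y,\qquad x=\sum_{j\in A}u_jz_j,\qquad y=\sum_{j\in B}u_jz_j,$$

where $u$ has unit norm on each side. Abbreviate

$$X_\theta=|x+\theta|^2,\quad Y_\theta=|y+\theta|^2,\quad Z_{j\theta}=|z_j+\theta|^2,\quad C=|\sqrt w\,x+\sqrt\eta\,y|^2.$$

Let $d_A=\sum_{j\in A}|u_j|^2\langle\psi_R|\sigma_j^-\sigma_j^+|\psi_R\rangle$, and define $d_B$ likewise. Call $R$ *good* if:

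1. $d_A,d_B\le1/2-\delta$.
2. $\langle|x^ay^b|^2\rangle\le K$ for $0\le a,b\le2$, and each of the nine detectors with label $i$ (one original, eight in the probes) has at most $K$ counts.

Equation (S3) gives $\mathbb Ed_A=q+s$ and $\mathbb Ed_B=q+s'$. By Markov's inequality, condition 1 fails with probability at most $2(q+2\delta)/(1/2-\delta)\le1-6\delta$. Also $\mathcal L[|x^ay^b|^2]\le a!\,b!$, and each mean count is at most one. We can thus fix $K=O(1)$ so that condition 2 fails with probability at most $\delta$. Hence $P(\text{good})\ge5\delta$.

Regard $x$ and $y$ as vectors in $\mathbb R^2$, with covariance matrices $V_x$ and $V_y$ under $\langle\cdot\rangle$. The normally ordered variance of $\mathrm{Re}(e^{i\phi}x)$ equals its operator variance in $\psi_R$ plus

$$\tfrac14\langle\psi_R|[\hat x^\dagger,\hat x]|\psi_R\rangle=\frac{1-2d_A}{4(1-q-s)}.$$

The same holds for $y$. Similarly, $\langle C\rangle$ is at least the expected commutator for $\sqrt w\,\hat x+\sqrt\eta\,\hat y$. On good records, therefore,

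$$V_x,V_y\succeq\tfrac\delta2\mathbb 1,\qquad\langle X_\theta\rangle,\ \langle Y_\theta\rangle,\ \langle C\rangle\ge\delta.\tag{S7}$$

**Step 3: neighboring records.** Define

$$\Delta(F;G,H)=\langle F\rangle\langle FGH\rangle-\langle FG\rangle\langle FH\rangle.$$

This is bilinear in $G$ and $H$, and vanishes if either is constant. Let $\varepsilon(R)$ be the largest of the following finitely many numbers:

$$\begin{array}{lll}\text{(a)}&\eta^{-1/2}|\Delta(F;X_\theta,y)|,&F\in\{1,X_{\theta'},C\};\\ \text{(b)}&|\Delta(F;X_\theta,Y_{\theta''})|,&F\in\{1,X_{\theta'}\};\\ \text{(c)}&|\Delta(F;X_\theta,y)|,&F\in\{Y_{\theta''},X_{\theta'}Y_{\theta''}\}.\end{array}$$

We claim that

$$\mathbb EJ_i\ge c\,\eta\;\mathbb E\big[\varepsilon^2\,\mathbf 1_{\rm good}\big].\tag{S8}$$

Each listed $F$ corresponds to adding at most two clicks, which defines an injective map $R\mapsto R_F$. If $\langle F\rangle=0$, then $\Delta=0$ by Eq. (S3) and the term can be ignored. Otherwise, for good $R$, Eq. (S2) gives

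$$P(R_F)\ge c\,\omega_F\langle F\rangle P(R),$$

where $\omega_F=1$ in cases (a) and (b), and $\omega_F=\eta$ in case (c).

Take $I_\alpha=wX_\theta/8$ and $I_\beta=\lambda H/8$, where $(\lambda,H)$ is $(\eta,Y_{\theta''})$ or $(1,Z_{j\vartheta})$ with $j\in B$ and $\vartheta^4=1$. Equation (S2) and the inequality $(\sqrt a-\sqrt b)^2\ge(a-b)^2/[2(a+b)]$ give

$$\langle F\rangle J_{\alpha\beta}(R_F)\ge\frac{w\lambda\,\Delta(F;X_\theta,H)^2}{128\langle F\rangle\big(\langle F\rangle\langle FX_\theta H\rangle+\langle FX_\theta\rangle\langle FH\rangle\big)}.$$

The denominator is $O(1)$ by goodness and Eq. (S4). Thus

$$P(R_F)J_{\alpha\beta}(R_F)\ge c\,\omega_F\lambda\,P(R)\,\Delta(F;X_\theta,H)^2.$$

This handles case (b). For (a) and (c), use $z_j=\frac14\sum_\vartheta\vartheta Z_{j\vartheta}$ and Cauchy–Schwarz to get

$$|\Delta(F;X_\theta,y)|^2\le\sum_{j\in B}|\Delta(F;X_\theta,z_j)|^2\le\tfrac14\sum_{j\in B}\sum_\vartheta\Delta(F;X_\theta,Z_{j\vartheta})^2.$$

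In all three cases, $P(R_F)J_i(R_F)$ is at least $c\eta P(R)$ times the square of the listed number. Summing over good $R$ and over the finite list proves Eq. (S8).

**Step 4: the correlations cannot all be small.** We show that $\varepsilon\ge c$ on every good record. We may assume that $\varepsilon$ is below a small constant.

Say that a polynomial $H(y,\bar y)$ *factorizes up to $e$* if $\langle\varphi H\rangle=\langle\varphi\rangle\langle H\rangle+O(e)$ for all $\varphi=\bar x^ax^b$ with $a,b\le2$. It suffices to test $\varphi\in\{1,X_\theta,X_\theta X_{\theta'}\}$, since these span the same space.

Suppose that $\Delta(F;X_\theta,H)$ and $\Delta(FX_{\theta'};X_\theta,H)$ are $O(e)$, and that $\langle F\rangle,\langle FX_{\theta'}\rangle\ge c$. Dividing by these two moments and substituting the first relation into the second gives

$$\langle F\varphi H\rangle=\frac{\langle F\varphi\rangle\langle FH\rangle}{\langle F\rangle}+O(e).\tag{S9}$$

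Take $F=1$. Then (a) shows that $y$ and $\bar y$ factorize up to $\sqrt\eta\,\varepsilon$, and (b) shows that each $Y_\theta$ factorizes up to $\varepsilon$. In particular, $\langle X_{\theta'}Y_\theta\rangle\ge\delta^2/2$.

We may now take $F=Y_\theta$ in Eq. (S9). By (c), $Y_\theta y$ and $Y_\theta\bar y$ factorize up to $\varepsilon$. By linearity, so do $y^2$, $|y|^2$, $|y|^2y$ and their conjugates.

Choose a unit vector $\mathbf b\in\mathbb R^2$ such that $\tilde y=\mathbf b\cdot(y-\langle y\rangle)$ satisfies $\langle C\tilde y\rangle=0$. This is one homogeneous linear condition, so it can be met. Put $\mathbf a=V_y\mathbf b/|V_y\mathbf b|$ and $\tilde x=\mathbf a\cdot(x-\langle x\rangle)$. Case (a) with $F=C$, together with Eq. (S7), gives

$$\langle C\tilde x\tilde y\rangle=\Delta(C;\tilde x,\tilde y)/\langle C\rangle=O(\sqrt\eta\,\varepsilon).\tag{S10}$$

Now compute the same moment by expanding $C=w|x|^2+2\sqrt{w\eta}\,x\cdot y+\eta|y|^2$ and factorizing. The first term contributes $O(\sqrt\eta\,\varepsilon)$, because $\langle\tilde y\rangle=0$. The last contributes $O(\eta\varepsilon)$, because $\langle\tilde x\rangle=0$. Hence

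$$\langle C\tilde x\tilde y\rangle=2\sqrt{w\eta}\,(V_x\mathbf a)\cdot(V_y\mathbf b)+O(\sqrt\eta\,\varepsilon).\tag{S11}$$

By Eq. (S7), $(V_x\mathbf a)\cdot(V_y\mathbf b)=|V_y\mathbf b|\;\mathbf a\cdot V_x\mathbf a\ge\delta^2/4$. Comparing Eqs. (S10) and (S11) gives $\varepsilon\ge c$.

Since $P(\text{good})\ge5\delta$, Eq. (S8) now implies Eq. (S6). Equation (S5) then gives $\overline S_t\ge c_qW$. ∎

### S3: Upper bounds for an arbitrary network

We use subadditivity, the Araki–Lieb inequality and concavity of entropy [16]. We also use that a mode of mean occupation $u$ has entropy at most $g(u)$, and that local operations with classical communication cannot increase the average entanglement of a pure state [19].

Let $L=\{i:w_i\ge1/2\}$. On the single-photon space, let $P$ project on $A$, and let $Q_{jj'}=\sum_{i\in L}\bar U_{ij}U_{ij'}$ project on the detector modes in $L$.

**Fixed time.** Before detection, the emitters and the light emitted up to time $t$ are in the state

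$$\bigotimes_j\big(\sqrt{1-q}\,|\uparrow,0\rangle+\sqrt q\,|\downarrow,1\rangle\big).$$

Give $A$ and the modes in $L$ to one party, and everything else to the other. Photon counting is then local, so $\overline S_t\le S(AL)$.

An isometry maps the modes in $L$ to $N$ modes $a_j'=\sum_{j'}Q_{jj'}a_{j'}+\text{vacuum}$. By subadditivity,

$$\overline S_t\le\sum_{j\in A}S(\text{emitter }j,\,a_j')+\sum_{j\in B}S(a_j').$$

Put $\epsilon_j=1-Q_{jj}$ on $A$ and $\epsilon_j=Q_{jj}$ on $B$, so that $\sum_j\epsilon_j=W$. For $j\in B$, the mode $a_j'$ has mean occupation $q\epsilon_j$, and hence entropy at most $g(\epsilon_j)$.

For $j\in A$, drop the index and write $a'=\tau a+f+\text{vacuum}$, with $\tau=1-\epsilon$. The field $f$ of the other emitters is independent of this pair and phase invariant. It satisfies $\langle f^\dagger f\rangle=\bar n=q\tau\epsilon$ and $\langle f^{\dagger2}f^2\rangle\le2\bar n^2$. Define

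$$T=\sqrt{1-q}\,a'-\sqrt q\,\sigma^-,\qquad\Lambda=a'^\dagger a'-\sigma^-\sigma^+.$$

Direct expansion gives

$$\langle T^\dagger T\rangle=q(1-q)\epsilon,\qquad\langle\Lambda^2\rangle\le q\epsilon(1+2\tau)+2q\bar n(\tau^2+\tau-1)\le5\epsilon.$$

The operator $H=T^\dagger T+\Lambda^2$ thus has mean at most $6\epsilon$, and it commutes with $\Lambda$. Its eigenvalues are $0$ and $1$ for $\Lambda=0$, and $1$ for $\Lambda=-1$. For each $\Lambda=m\ge1$ it has two eigenvalues, both at least $m$. Hence $\mathrm{Tr}\,v^H\le(1-v)^{-4}$ for $0<v<1$.

The Gibbs variational principle, optimized over $v$, bounds the entropy of the pair by $4g(6\epsilon/4)\le6g(\epsilon)$. Altogether,

$$\overline S_t\le6\sum_jg(\epsilon_j)\le6Ng(W/N).$$

**Fixed click number.** Identify $\uparrow$ and $\downarrow$ with one and zero bosons, so that the $c_i$ act as annihilation operators of orthogonal modes. For a matrix $0\preceq M\preceq1$, let $s_k(M)$ be the trajectory-averaged entropy, after $k$ clicks, of the modes $\sqrt M\,a+\text{vacuum}$. Then $s_k(P)=\overline S(k)$.

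If $M'\succeq0$ and $M+M'\preceq1$, the modes for $M+M'$ split isometrically into those for $M$ and those for $M'$. The averaged state has $\langle a_j^\dagger a_{j'}\rangle=(1-k/N)\delta_{jj'}$. Therefore

$$|s_k(M+M')-s_k(M)|\le s_k(M')\le\mathrm{Tr}\,g(M').$$

The matrix $E=|P-Q|$ commutes with $P$ and $Q$, because $(P-Q)^2$ does. Consider the chain

$$P\;\preceq\;(1-E)P+E\;\succeq\;(1-E)Q\;\preceq\;Q.$$

Its three differences are bounded by $E$, $2E$ and $E$. It follows that $|s_k(P)-s_k(Q)|\le4\,\mathrm{Tr}\,g(E)$.

Counting photons and stopping at the $k$th click requires only local operations and communication across the split defined by $Q$. Hence $s_k(Q)\le s_0(Q)$. Since $s_0(P)=0$, we obtain $\overline S(k)\le8\,\mathrm{Tr}\,g(E)$.

In the detector basis, $E^2$ has diagonal entries $\eta_i$. Concavity of $u\mapsto g(\sqrt u)$ gives $\mathrm{Tr}\,g(E)\le\sum_ig(\sqrt{\eta_i})$, which is the first bound in Eq. (7).

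**Growth with the number of clicks.** Split each of the $k$ jumps into its parts on $A$ and $B$. The component of the state with $a$ decays in $A$ is a sum of $\binom ka$ product vectors, and the reduced state is block diagonal in $a$. If the blocks have weights $p_a$, Gibbs' inequality with $\nu=l/N$ gives

$$S\le\sum_ap_a\log\frac{\binom ka}{p_a}\le-\sum_ap_a\log\big[\nu^a(1-\nu)^{k-a}\big].$$

The trajectory average of $a$ is $k\nu$, so $\overline S(k)\le kh(\nu)$. This completes the proof of Theorem 1. ∎

### S4: Brickwork networks

Write $U=U_D\cdots U_1$, and assume $l\le N/2$ by symmetry. A Haar gate redistributes the intensity on its two ports in proportions $\xi$ and $1-\xi$, with $\xi$ uniform on $[0,1]$.

Let $f_0=\mathbf 1_A$, and obtain $f_d$ from $f_{d-1}$ by averaging over each gate of layer $d$. Then $\mathbb Ew_i=f_D(i)$. This is the random-walk correspondence of Refs. [8,11].

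**Upper bound.** The value $f_D(i)$ is the probability that a walker traversing the layers backward from $i$ ends in $A$. Treat an idle boundary site as a gate centered at $1/2$ or $N+1/2$. The center of the walker's gate then performs a reflected simple random walk.

If $r_i$ is the distance from $i$ to the nearest site across the cut, Hoeffding's inequality gives $\mathbb E\eta_i\le2e^{-(r_i-1)^2/(2D)}$. Using $g(u)\le2\sqrt u$ in Eq. (7),

$$\mathbb E_U\overline S(k)\le16\sum_i(\mathbb E\eta_i)^{1/4}=O(\sqrt D).$$

The entropy is also at most $l\log2$.

**Lower bound.** Let $G_d=\sum_if_d(i)[1-f_d(i)]$. With $\nabla f$ the difference across a gate,

$$G_d-G_{d-1}=\tfrac12\sum_{\text{gates of layer }d}(\nabla f_{d-1})^2.\tag{S12}$$

We first compare $W$ with $G_D$. A related comparison of one- and two-boson walks appears in Ref. [12].

As $d$ decreases from $D$ to $0$, the sums $\sum_j|(U_D\cdots U_{d+1})_{ij}|^2f_d(j)$ form a martingale running from $f_D(i)$ to $w_i$. A gate of layer $d$ on which row $i$ has total intensity $m_i$ contributes conditional variance $m_i^2(\nabla f_{d-1})^2/12$. Unitarity gives $\sum_im_i^2\le\sum_im_i=2$. By Eq. (S12), $\sum_i\mathrm{Var}\,w_i\le G_D/3$, and so

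$$\mathbb EW\ge\sum_i\mathbb E[w_i(1-w_i)]\ge\tfrac23G_D.\tag{S13}$$

Suppose that $G_D<l/4$. Since $\sum_if_d(i)=l$ and $G_d\le G_D$, every $f_d$ has a value above $3/4$ and a value at most $1/2$. Take a closest pair of sites with such values. Each site between them contributes at least $3/16$ to $G_d$, so they are at most $1+16G_D/3$ bonds apart.

For $d\ge2$, the gradient of $f_{d-1}$ vanishes on all bonds outside layer $d$. Cauchy–Schwarz in Eq. (S12) therefore gives

$$G_d-G_{d-1}\ge\frac1{32(1+16G_D/3)}.$$

Summing yields $G_D(1+16G_D/3)\ge(D-1)/32$. Whether or not $G_D<l/4$, we conclude that $G_D=\Omega(\min\{\sqrt D,l\})$. Equations (3), (S13) and (6), at $q=1/8$, prove Theorem 2. ∎

### S5: Haar-random networks

Now regard the decayed emitters as bosons. Let $\Gamma$ denote second quantization, and let $\Pi$ project on at most one boson per site. The unnormalized state for counts $\vec n$ with total $k$ is $\binom Nk^{-1/2}\Pi\,\Gamma(U^T)|\vec n\rangle$. Let $\tilde\rho_{\vec n}$ be its reduction to $A$.

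There are $d_k=\binom{N+k-1}k$ count patterns. The inequality $S\ge-\log\mathrm{Tr}\rho^2$, followed by Jensen and Cauchy–Schwarz, gives

$$\mathbb E_U\overline S(k)\ge-2\log\mathbb E_U\sum_{\vec n}\|\tilde\rho_{\vec n}\|_2\ge-\log\Big[d_k\tbinom Nk^{-2}\mathrm{Tr}\big(\Omega\,\Pi^{\otimes2}\mathbb S_A\big)\Big].\tag{S14}$$

Here $\mathbb S_A$ swaps the two copies of $A$, and $\Omega$ is the Haar twirl of $\sum_{\vec n}(|\vec n\rangle\langle\vec n|)^{\otimes2}$.

**An integral for the twirl.** We claim that, on the $2k$-boson sector of the two copies,

$$\Omega=\mathbb E_G\,\Gamma(G\otimes\mathbb 1_N),\qquad G=\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix},\tag{S15}$$

where $(\alpha,\beta)\in\mathbb C^2$ has density proportional to $\det(1-G^\dagger G)^{(N-4)/2}$ on $\|G\|<1$. The decomposition used below appears in Ref. [13], and the Gegenbauer sum in Ref. [14].

Under $GL(2)\times U(N)$, the sector is $\bigoplus_{J=0}^kV_J\otimes V'_J$, where both factors have Young diagram $(k+J,k-J)$. In terms of rising factorials,

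$$\dim V'_J=\frac{(2J+1)(N)_{k+J}(N-1)_{k-J}}{(k+J+1)!\,(k-J)!}.$$

By Schur's lemma, $\Omega=\sum_J\omega_J|e_J\rangle\langle e_J|\otimes\mathbb 1$, where $e_J$ is the zero-weight vector of the spin-$J$ space $V_J$.

A rotation between the copies by Bloch angle $\phi$ has expectation $P_J(\cos\phi)$ in $e_J$, and $\prod_iP_{n_i}(\cos\phi)$ in $|\vec n,\vec n\rangle$, where the $P_n$ are Legendre polynomials. Their generating function and the Gegenbauer connection formula [20] give

$$\sum_J\omega_J\dim V'_J\,P_J=C_k^{(N/2)}=\sum_{j\le k/2}\frac{(2k-4j+1)(\frac N2)_{k-j}(\frac{N-1}2)_j}{(\frac32)_{k-j}\;j!}P_{k-2j}.$$

Thus $\omega_J=0$ for odd $k-J$, and

$$\omega_{k-2j}=\frac{(1)_{k-j}(\frac12)_j}{(\frac{N+1}2)_{k-j}(\frac N2)_j}.\tag{S16}$$

For the right side of Eq. (S15), a fixed unitary change of basis turns $G$ into a real matrix whose law is invariant under $O(2)$ on both sides. Its Gram matrix $M$ has the matrix beta density $\det M^{a-3/2}\det(1-M)^{b-3/2}$, with $a=1$ and $b=(N-1)/2$.

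We use two standard facts about zonal polynomials [21,22]. First, $V_J$ has an $O(2)$-fixed vector exactly when $J=k-2j$. That vector is $e_J$, and its matrix element is the zonal polynomial of $M$ with partition $(k-j,j)$, normalized to one at the identity. Second, the beta average of this polynomial is

$$\frac{(a)_{k-j}(a-\frac12)_j}{(a+b)_{k-j}(a+b-\frac12)_j}.$$

This equals Eq. (S16), which proves Eq. (S15).

**Estimating the trace.** Put $\zeta=|\alpha|^2+|\beta|^2$. The trace of $\Gamma(G\otimes\mathbb 1)\Pi^{\otimes2}\mathbb S_A$ over all boson numbers factorizes over sites into

$$(1+\alpha+\bar\alpha+\zeta)^{N-l}(1+\beta+\bar\beta+\zeta)^l.$$

We need its homogeneous part of degree $2k$. All coefficients are nonnegative, so for any $r>0$ the modulus of this part is at most

$$\frac{\zeta^k}{r^{2k}}\Big(1+\frac{2r|\alpha|}{\sqrt\zeta}+r^2\Big)^{N-l}\Big(1+\frac{2r|\beta|}{\sqrt\zeta}+r^2\Big)^l\le\frac{\zeta^k}{r^{2k}}(1+2\chi r+r^2)^N.$$

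The last step uses the arithmetic–geometric mean and Cauchy–Schwarz inequalities.

The domain $\|G\|<1$ contains $\{\zeta<1/2\}$ and lies in $\{\zeta<1\}$. On it, $1-2\zeta\le\det(1-G^\dagger G)\le(1-\zeta)^2$. Hence

$$d_k\,\mathbb E\zeta^k\le d_k\,\frac{\int_0^1\zeta^{k+1}(1-\zeta)^{N-4}d\zeta}{\int_0^{1/2}\zeta(1-2\zeta)^{(N-4)/2}d\zeta}=\frac{N(k+1)(N+k-1)}{(N-1)(N-3)}=O(N).$$

Choose $r=\kappa/(1-\kappa)$, for which $\binom Nk\ge(1+r)^Nr^{-k}/(N+1)$. The argument of the last logarithm in Eq. (S14) is then at most

$$O(N^3)\,\big[1-2(1-\chi)\kappa(1-\kappa)\big]^N.$$

This proves Theorem 3. ∎
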